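\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}

\begin{document}

\title{Darmon cycles in higher weight: interpolation and non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a newform of even weight $k\geq4$ and level $Mp$, and let $K$ be a real quadratic field in which $p$ is inert and the primes dividing $M$ are split. We prove that the Darmon cycles attached to $f$ and $K$ have nonzero $p$-adic Abel--Jacobi image for infinitely many ring class characters of either parity, and that the orders of these characters are unbounded. The proof places the cycles in a $p$-adic analytic family whose parameter is a unit of $K$.
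\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Heegner cycles and Darmon cycles}

A construction of points or cycles has arithmetic consequences only once its output is known to be nonzero. For Heegner points in an anticyclotomic tower, non-vanishing was conjectured by Mazur and proved by Cornut and Vatsal \cite{Cor,Vat}. Results of the same kind are known for Heegner cycles of higher weight; see for instance \cite{CH}.

Over a real quadratic field, Darmon \cite{Dar} replaced Heegner points by local points defined through $p$-adic integration. Rotger and Seveso \cite{RS} extended his construction to forms of higher weight, and Greenberg, Seveso and Shahabi \cite{GSS} developed it in the language of modular symbols, which we use here. The resulting \emph{Darmon cycles} give classes in local Galois cohomology which are conjectured to come from global Selmer classes.

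In this article we prove that these classes are nonzero for infinitely many ring class characters. The closest earlier results concern genus characters. There Darmon cycles can be compared with Heegner cycles \cite{Sev,GSS}, following the work of Bertolini and Darmon in weight two \cite{BD}. In higher weight this comparison does not decide non-vanishing, because the local $p$-adic Abel--Jacobi map is not known to be injective. We know of no earlier non-vanishing theorem in weight $k\geq4$ which applies to every pair $(f,K)$, or to characters of order greater than two. The method of Cornut and Vatsal is not available: the ring class groups of a real quadratic field stay bounded when the conductor is supported on a fixed finite set of primes.

To state our results, fix a prime $p$, an isomorphism $\C\cong\overline{\Q}_p$, and an integer $M\geq1$ prime to $p$. Let
\[
f=\sum_{N\geq1}a_Nq^N\in S_k(\Gamma_0(Mp)),\qquad k=2n+2\geq4,
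\]
be a normalized newform. Let $K\subset\R$ be a real quadratic field of discriminant $D$ such that $p$ is inert in $K$ and every prime dividing $M$ is split. For $c\geq1$ prime to $MpD$, let $G_c$ be the narrow ring class group of conductor $c$. We view it as the group of proper classes of primitive binary quadratic forms of discriminant $Dc^2$. A character of $G_c$ is either totally even or totally odd, and we say accordingly that its \emph{parity} is $+1$ or $-1$.

Fix a sign $\kappa\in\{\pm1\}$; it selects one of the two modular symbols of $f$. The Abel--Jacobi image of the Darmon cycle of a class $Q\in G_c$ lies in a space isomorphic to $K_p\otimes_{\Q_p}\overline{\Q}_p$. It therefore has two coordinates $J(Q)$ and $J'(Q)$, whose definition we recall in \S2.2. For a character $\chi$ of $G_c$ of parity $\kappa$, set
\[
J_{c,\chi}=\sum_{Q\in G_c}\chi(Q)^{-1}J(Q),\qquad
J'_{c,\chi}=\sum_{Q\in G_c}\chi(Q)^{-1}J'(Q).
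\]
The following sequence of conductors takes the place of an anticyclotomic tower.

\begin{defn}
Let $\varepsilon>1$ generate the totally positive units of $K$, and write $\varepsilon^m=(t_m+U_m\sqrt D)/2$ for $m\geq1$. We define $c_m$ to be the largest divisor of $U_m$ prime to $MpD$, and we set $u_m=U_m/c_m$.
\end{defn}

\begin{thm}\label{main}
Let $(\lambda,\lambda')\in\overline{\Q}_p^{\,2}$ be nonzero, and let $R\geq1$ be an integer. For all $m\geq1$ outside a set of natural density zero, there are at least $R$ characters $\chi$ of $G_{c_m}$, each of parity $\kappa$ and of order greater than $R$, such that
\[
\lambda J_{c_m,\chi}+\lambda'J'_{c_m,\chi}\neq0.
\]
In particular, the Darmon cycles attached to $f$ and $K$ have nonzero $\chi$-component for infinitely many ring class characters $\chi$ of each parity.
\end{thm}

There is no hypothesis on the size of $p$ or on the Galois representation of $f$. Taking $\lambda'=\pm\lambda$ shows that the conclusion holds in each of the two eigenspaces for $\mathrm{Gal}(K_p/\Q_p)$. We do not claim that $\chi$ has conductor exactly $c_m$. Infinitely many distinct characters occur because their orders are unbounded.

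In prime level we can name the cycle, let the field vary, and replace density zero by finiteness.

\begin{thm}\label{prime}
Suppose $M=1$ and $\kappa=(-1)^n$. Among the integers $t\geq3$ for which $X^2-tX+1$ is irreducible modulo $p$, all but finitely many satisfy $J([1,t,1])\neq0$.
\end{thm}

\subsection{Interpolation in the unit}

Both theorems follow from an interpolation result, which we now describe. Let $\sH=\Q_{p^2}\smallsetminus\Q_p$, where $\Q_{p^2}$ is the unramified quadratic extension of $\Q_p$. Put $w=(-1)^n\kappa$ and
\[
\sE(\xi)=\sum_{N\geq1}\frac{a_N}{N^{2n+1}}\left(e^{2\pi iN\xi}+w\,e^{-2\pi iN\xi}\right).
\]
Since $n\geq1$, Deligne's bound shows that this series converges absolutely. Thus $\sE$ is a continuous function on $\R/\Z$, and $\sE(-\xi)=w\sE(\xi)$. For $\xi\in\Q/\Z$, let $\xi^\circ$ be the component of $\xi$ of order prime to $p$.

Call a primitive form $Q=[A,B,C]$ \emph{admissible} if $M\mid A$ and its discriminant $\Delta$ is positive and prime to $p$, with $\sqrt\Delta\in\sH$. Let $\varepsilon_\Delta>1$ generate the totally positive units of the order of discriminant $\Delta$.

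\begin{thm}\label{interp}
For each $\xi\in\Q/\Z$ and each nonzero integer $h$ there is a locally analytic function $\JJ_{\xi,h}:\sH\to\overline{\Q}_p$, and these functions have the following properties.

\emph{i.} Let $Q=[A,B,C]$ be admissible of discriminant $\Delta$, and let $\eta=\varepsilon_\Delta^e=(t+u\sqrt\Delta)/2$ with $e\geq1$. Then
\[
\JJ_{\xi,h}(\eta^{-1})=e\,(1-\eta^{-2})^nJ(Q)\qquad\text{for}\quad h=Au,\quad\xi=\frac{t-Bu}{2Au}.
\]

\emph{ii.} Let $(\xi_i,h_i)$ be finitely many pairs such that $v_p(h_i)$ is independent of $i$, and let $\lambda_i\in\overline{\Q}_p$ satisfy
\[
\sum_i\lambda_ih_i^n\,\sE(\xi_i^\circ)\neq0.
\]
Then $\sum_i\lambda_i\JJ_{\xi_i,h_i}$ has only finitely many zeros in each compact subset of $\sH$.
\end{thm}

Part i rests on a simple observation. The Darmon cycle of a hyperbolic matrix is determined by the first column and an eigenvalue of the matrix, and the eigenvalue can move while the column stays fixed. Ash and Yasaki \cite{AY} used the freedom to adjust a trace in this way to study the homology classes of the closed geodesics attached to one real quadratic field, assuming the generalized Riemann hypothesis. Values of a cocycle at real quadratic points are also expressed through a single rigid function in the work of Darmon and Vonk \cite{DV}. Our use of a $p$-adic analytic function at the powers of a unit is a form of Skolem's method.

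The main point is part ii. Locally, $\sum\lambda_i\JJ_{\xi_i,h_i}$ is a logarithmic transform of a distribution $\nu$ on $\PP^1(\Q_p)$. This transform has a kernel when $k>2$. We show that a distribution in the kernel satisfies a differential equation of order $n$ whose only finite singularities are $\pm1$, and so vanishes near $0$. On the other hand, one moment of $\nu$ near $0$ is a nonzero multiple of the sum in part ii. To deduce Theorem \ref{main}, we make that sum nonzero by an equidistribution argument at an auxiliary prime.

\subsection{A conjecture}

Theorem \ref{main} produces an unbounded number of characters, but not a positive proportion. We expect the following.

\begin{conjecture}
Among the characters $\chi$ of $G_{c_m}$ of parity $\kappa$, the proportion with $J_{c_m,\chi}\neq0$ tends to $1$ as $m\to\infty$.
\end{conjecture}

Our arguments use cusps, so they do not apply to the Darmon cycles on compact Shimura curves which are also considered in \cite{RS}. They neither use nor prove the conjectured global origin of the classes.

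\subsection*{Notation}

We write $[A,B,C]$ for the form $AX^2+BXY+CY^2$, and $Q(x)=Ax^2+Bx+C$ for the associated polynomial. We let $L$ be a finite extension of $\Q_p$ containing $\Q_{p^2}$ and the $a_N$. We enlarge it to contain any finite set of constants under discussion. The absolute value $|\cdot|$ is $p$-adic, $z\mapsto\bar z$ is the nontrivial automorphism of $\Q_{p^2}/\Q_p$, and $\one_W$ is the indicator function of $W$. Set
\[
\Gamma=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\Z[1/p])\;:\;c\equiv0\bmod M\right\}.
\]
A matrix $g$ of this shape acts on functions by $(\varphi|g)(x)=(cx+d)^{2n}\varphi(gx)$. A \emph{progression} is an infinite arithmetic progression of positive integers.

\section{Background on Darmon cycles}

In this section we recall the construction, state the results about it which we shall quote, and compute one moment of the distributions involved.

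\subsection{Distribution-valued modular symbols}

Let $\sP$ be the space of polynomials over $L$ of degree at most $2n$. For $s_1,s_2\in\PP^1(\Q)$ and $P\in\sP$ with rational coefficients, put
\[
\Phi\{s_1,s_2\}(P)=\frac{2\pi i}{\Omega}\left(\int_{s_1}^{s_2}f(x)P(x)\,dx+w\int_{-s_1}^{-s_2}f(x)P(-x)\,dx\right).
\]
The period $\Omega\in\C^\times$ is chosen so that these numbers lie in the coefficient field of $f$. We extend $\Phi\{s_1,s_2\}$ to $\sP$ by linearity. Integrating the $q$-expansion term by term along vertical lines gives
\begin{equation}\label{eichler}
\Phi\{\infty,\xi\}\big((x-\xi)^{2n}\big)=C_f\,\sE(\xi)\qquad(\xi\in\Q),
\end{equation}
where $C_f=(-1)^n(2n)!\,(2\pi)^{-2n}\Omega^{-1}\neq0$.

Let $\sA$ be the space of locally analytic functions $\varphi:\Q_p\to L$ such that $x^{2n}\varphi(1/x)$ extends analytically over $x=0$. It carries its usual inductive limit topology and contains $\sP$. A \emph{distribution} will mean a continuous linear form on $\sA$ which vanishes on $\sP$. The following result is due to Orton \cite{Ort}; see also \cite{BDI,GSS}.

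\begin{prop}\label{mu}
There are distributions $\mu\{s_1,s_2\}$, for $s_1,s_2\in\PP^1(\Q)$, such that $\mu\{s_1,s_2\}+\mu\{s_2,s_3\}=\mu\{s_1,s_3\}$ and
\[
\mu\{gs_1,gs_2\}(\varphi)=\mu\{s_1,s_2\}(\varphi|g),\qquad
\mu\{s_1,s_2\}(P\one_{\Z_p})=\Phi\{s_1,s_2\}(P)
\]
for all $g\in\Gamma$, $\varphi\in\sA$ and $P\in\sP$.
\end{prop}

We need the top moment of $\mu\{\infty,\xi\}$ on small discs centred at the cusp $\xi$ itself.

\begin{lem}\label{moment}
Let $\xi\in\Q$, and let $j\geq1$ be such that $(p^{2j}-1)\xi^\circ=0$ in $\Q/\Z$. Then
\[
\mu\{\infty,\xi\}\big((x-\xi)^{2n}\one_{\xi+p^{2j}\Z_p}\big)=p^{2nj}C_f\,\sE(\xi^\circ).
\]
\end{lem}

\emph{Proof.} Write $\xi=\xi_0+b$ with $\xi_0\in\Q\cap\Z_p$ and $b\in\Z[1/p]$, so that $\xi_0$ represents $\xi^\circ$. The number $b'=b-(p^{2j}-1)\xi_0$ lies in $\Z[1/p]$. Hence
\[
g=\begin{pmatrix}p^j&p^{-j}b'\\0&p^{-j}\end{pmatrix}\in\Gamma,\qquad gx=\xi+p^{2j}(x-\xi_0).
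\]
This matrix fixes $\infty$, sends $\xi_0$ to $\xi$, and sends $\Z_p$ onto $\xi+p^{2j}\Z_p$. If $\varphi$ is the function in the statement, then $\varphi|g=p^{2nj}(x-\xi_0)^{2n}\one_{\Z_p}$. Now apply Proposition \ref{mu} and \eqref{eichler}. $\square$

\subsection{Semidefinite integrals}

For $\tau_1,\tau_2\in\sH$, Orton defines two double integrals from $\mu$. The first integrates $P(x)\log\frac{x-\tau_2}{x-\tau_1}$. The second is a sum over the edges of the Bruhat--Tits tree between the reductions of $\tau_1$ and $\tau_2$, and so vanishes when $\tau_2$ is close to $\tau_1$. The cohomology class of $\Gamma$ defined by the first is a multiple of the class defined by the second, the factor being Orton's $\mathcal{L}$-invariant \cite{Ort}. Trivializing the corresponding difference gives the \emph{semidefinite integrals} of \cite{GSS}. These are linear forms
\[
I(\tau)\{s_1,s_2\}:\sP\to L\qquad(\tau\in\sH,\ s_1,s_2\in\PP^1(\Q))
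\]
with the following properties.
\begin{itemize}
\item[(I1)] $I(\tau)\{s_1,s_2\}+I(\tau)\{s_2,s_3\}=I(\tau)\{s_1,s_3\}$.
\item[(I2)] $I(g\tau)\{gs_1,gs_2\}(P)=I(\tau)\{s_1,s_2\}(P|g)$ for $g\in\Gamma$.
\item[(I3)] For each $\tau_0\in\sH$ and all $\tau$ sufficiently close to $\tau_0$,
\[
I(\tau)\{s_1,s_2\}(P)-I(\tau_0)\{s_1,s_2\}(P)=\mu\{s_1,s_2\}\left(P(x)\log\frac{x-\tau}{x-\tau_0}\right).
\]
\end{itemize}
We use nothing else about them, so our results hold for any system $I$ with these three properties.

Let $Q=[A,B,C]$ be admissible of discriminant $\Delta$, and let
\[
\tau_Q=\frac{-B+\sqrt\Delta}{2A},\qquad\tau'_Q=\frac{-B-\sqrt\Delta}{2A}
\]
be its roots in $\sH$. For a power $\eta=(t+u\sqrt\Delta)/2$ of $\varepsilon_\Delta$, put
\[
\gamma_Q(\eta)=\begin{pmatrix}(t-Bu)/2&-Cu\\Au&(t+Bu)/2\end{pmatrix}\in\Gamma_0(M).
\]
The map $\eta\mapsto\gamma_Q(\eta)$ is a homomorphism. Its image fixes $\tau_Q$, $\tau_Q'$ and the polynomial $Q^n\in\sP$. Write $\gamma_Q=\gamma_Q(\varepsilon_\Delta)$.

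\begin{defn}
The coordinates of the Darmon cycle of $Q$ are
\[
J(Q)=\Delta^{-n/2}I(\tau_Q)\{\infty,\gamma_Q\infty\}(Q^n),\qquad
J'(Q)=\Delta^{-n/2}I(\tau'_Q)\{\infty,\gamma_Q\infty\}(Q^n).
\]
\end{defn}

This is the $p$-adic Abel--Jacobi image of \cite{GSS}, up to nonzero normalizing factors which depend only on $f$ and $\Delta$. By (I1) and (I2), the cusp $\infty$ may be replaced by any other cusp. It follows that $J$ and $J'$ are constant on $\Gamma_0(M)$-classes of forms, and that
\begin{equation}\label{power}
\Delta^{-n/2}I(\tau_Q)\{\infty,\gamma_Q^e\infty\}(Q^n)=eJ(Q)\qquad(e\in\Z).
\end{equation}
Since $\tau_{-Q}=\tau_Q'$ and $\gamma_{-Q}=\gamma_Q^{-1}$, we also have
\begin{equation}\label{minus}
J'(Q)=(-1)^{n+1}J(-Q).
\end{equation}

\subsection{Heegner forms}

Fix an integer $\delta$ with $\delta^2\equiv D\bmod4M$. For $c$ prime to $MpD$, let $\sF_c$ be the set of primitive forms $[A,B,C]$ of discriminant $Dc^2$ with $M\mid A$ and $B\equiv c\delta\bmod2M$. These forms are admissible. The natural map $\sF_c/\Gamma_0(M)\to G_c$ is a bijection \cite[\S I.1]{GKZ}, and we use it to regard $J$ and $J'$ as functions on $G_c$.

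If $A$ is a nonzero integer prime to $cD$ and $\beta^2\equiv D\bmod4A$, define
\[
Q_c(A,\beta)=\left[A,\;c\beta,\;\frac{c^2(\beta^2-D)}{4A}\right].
\]
This form has discriminant $Dc^2$. It is primitive because $A$ is prime to $c\beta$, and it satisfies $-Q_c(A,\beta)=Q_c(-A,-\beta)$. Composition of concordant forms \cite[Ch.~14]{Cas} gives
\begin{equation}\label{comp}
Q_c(A_1A_2,\beta)=Q_c(A_1,\beta)\cdot Q_c(A_2,\beta)\quad\text{in }G_c
\end{equation}
whenever the left side is defined. Let $\mathfrak{s}\in G_c$ be the class of $Q_c(-1,\delta)$. The parity of a character $\chi$ is $\chi(\mathfrak{s})$.

\section{An analytic family of Darmon cycles}

In this section we prove Theorem \ref{interp}.

\subsection{The interpolating functions}

\begin{defn}
Let $\xi\in\Q$ and $0\neq h\in\Z$, and let $y$ denote the polynomial $h(x-\xi)$. For $z\in\sH$ we define
\[
\JJ_{\xi,h}(z)=h^{-n}\,I\!\left(\xi-\frac zh\right)\{\infty,\xi\}\big((y+z)^n(1+yz)^n\big).
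\]
\end{defn}

By (I2), applied to translations, $\JJ_{\xi,h}$ depends on $\xi$ only modulo $\Z$.

\medskip
\emph{Proof of Theorem \ref{interp}.i.} Put $z=\eta^{-1}=(t-u\sqrt\Delta)/2$. With $h$ and $\xi$ as in the statement, we have
\[
\gamma_Q^e\infty=\xi,\qquad\tau_Q=\xi-\frac zh,\qquad\tau_Q'=\xi-\frac\eta h,\qquad\sqrt\Delta=\frac{\eta-z}{u}.
\]
Therefore
\[
\frac{Q(x)}{\sqrt\Delta}=\frac{A(x-\tau_Q)(x-\tau_Q')}{\sqrt\Delta}=\frac{(y+z)(y+\eta)}{h(\eta-z)}=\frac{(y+z)(1+yz)}{h(1-z^2)}.
\]
Substituting this in \eqref{power} gives the result. $\square$

\subsection{A logarithmic transform}

Let $\nu$ be a distribution in the variable $y$, and let $z_0\in\sH$. For $z$ near $z_0$, put
\[
T_\nu(z)=\nu\left((y+z)^n(1+yz)^n\log\frac{y+z}{y+z_0}\right).
\]
Cover $\PP^1(\Q_p)$ by finitely many disjoint closed rigid discs which avoid $-z_0$. The function $1/(y+z_0)$ is analytic and bounded on each of them. Hence the series
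\[
\log\frac{y+z}{y+z_0}=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\,\frac{(z-z_0)^j}{(y+z_0)^j}
\]
converges uniformly on these discs when $|z-z_0|$ is small. So the integrand defining $T_\nu$ is a convergent power series in $z-z_0$ with coefficients in one of the Banach spaces whose union is $\sA$. It follows that $T_\nu$ is a convergent power series in $z-z_0$, and that we may differentiate under $\nu$.

We shall use Morita's duality theorem in the following form \cite{Mor}, \cite[\S2]{DT}. Let $\sA_0$ be the space of locally analytic functions $\PP^1(\Q_p)\to L$ which vanish at $\infty$. If $\theta$ is a continuous linear form on $\sA_0$, then
\[
z\longmapsto\theta\left(\frac1{y+z}\right)
\]
is a rigid analytic function on the Drinfeld half plane $\C_p\smallsetminus\Q_p$, and it is identically zero only if $\theta=0$.

\begin{prop}\label{kernel}
Suppose that $T_\nu$ agrees near $z_0$ with a polynomial of degree at most $2n$. Then $\nu(\varphi)=0$ for every locally analytic function $\varphi$ with compact support in $\Q_p\smallsetminus\{\pm1\}$.
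\end{prop}

\emph{Proof.} Since $1+yz=(1-y^2)+y(y+z)$, we have
\[
(y+z)^n(1+yz)^n=\sum_{i=0}^n\binom ni(1-y^2)^iy^{n-i}(y+z)^{2n-i}.
\]
For $0\leq i\leq n$, we also have
\[
\partial_z^{2n+1}\left((y+z)^{2n-i}\log\frac{y+z}{y+z_0}\right)=(2n-i)!\;\partial_z^{\,i}\frac1{y+z}=(2n-i)!\;\partial_y^{\,i}\frac1{y+z}.
\]
Combining these identities gives
\begin{equation}\label{deriv}
T_\nu^{(2n+1)}(z)=\nu\left(\nabla\frac1{y+z}\right),\qquad\text{where}\quad
\nabla=\sum_{i=0}^n\binom ni(2n-i)!\,(1-y^2)^iy^{n-i}\,\partial_y^{\,i}.
\end{equation}

If $\psi\in\sA_0$, then $\partial_y^i\psi$ vanishes to order at least $i+1$ at $\infty$. Thus $\nabla\psi$ has a pole of order at most $n-1$ there, and $\nabla$ defines a continuous map $\sA_0\to\sA$. Put $\theta=\nu\circ\nabla$. By hypothesis and \eqref{deriv}, the rigid function attached to $\theta$ vanishes on a neighbourhood of $z_0$ in $\sH$, and so at infinitely many points of a closed disc. The Drinfeld half plane is a connected smooth curve, so this function is identically zero. By Morita's theorem, $\theta=0$.

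It remains to write $\varphi=\nabla\psi$ with $\psi\in\sA_0$. Choose a compact open set $W\subset\Q_p\smallsetminus\{\pm1\}$ containing the support of $\varphi$. The leading coefficient of $\nabla$ is $n!\,(1-y^2)^n$, which has no zero on $W$. At an ordinary point of a linear differential equation with analytic coefficients, formal power series solutions exist and have positive radius of convergence (the $p$-adic Cauchy theorem, cf.\ \cite[Ch.~III]{DGS}). So $\nabla\psi=\varphi$ has an analytic solution on a small disc around each point of $W$. Partition $W$ into finitely many such discs, take a solution on each, and extend by zero. Then $\nu(\varphi)=\theta(\psi)=0$. $\square$

\subsection{Finiteness of zeros}

\emph{Proof of Theorem \ref{interp}.ii.} Lift the $\xi_i$ to $\Q$, and put $\JJ=\sum_i\lambda_i\JJ_{\xi_i,h_i}$. Affine changes of variable preserve $\sA$ and $\sP$, so
\[
\nu(\varphi)=\sum_i\lambda_ih_i^{-n}\,\mu\{\infty,\xi_i\}\big(\varphi(h_i(x-\xi_i))\big)
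\]
defines a distribution. If $y=h(x-\xi)$, $\tau=\xi-z/h$ and $\tau_0=\xi-z_0/h$, then
\[
\frac{x-\tau}{x-\tau_0}=\frac{y+z}{y+z_0}.
\]
Moreover $I(\tau_0)\{\infty,\xi\}\big((y+z)^n(1+yz)^n\big)$ is a polynomial in $z$ of degree at most $2n$. So (I3) shows that, near any $z_0\in\sH$,
\begin{equation}\label{local}
\JJ(z)=T_\nu(z)+(\text{a polynomial in $z$ of degree at most }2n).
\end{equation}
This holds for arbitrary $\lambda_i$, so in particular each $\JJ_{\xi,h}$ is locally analytic.

Suppose that $\JJ$ has infinitely many zeros in a compact subset of $\sH$. They accumulate at some $z_0\in\sH$, so the power series of $\JJ$ at $z_0$ vanishes. By \eqref{local}, Proposition \ref{kernel} applies to $\nu$.

Let $v\geq0$ be the common valuation of the $h_i$. Choose $j\geq1$ such that $(p^{2j}-1)\xi_i^\circ=0$ for all $i$, and put $W=p^{v+2j}\Z_p$. This set does not contain $\pm1$, so $\nu(y^{2n}\one_W)=0$. But Lemma \ref{moment} gives
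\begin{align*}
\nu(y^{2n}\one_W)&=\sum_i\lambda_ih_i^n\,\mu\{\infty,\xi_i\}\big((x-\xi_i)^{2n}\one_{\xi_i+p^{2j}\Z_p}\big)\\
&=p^{2nj}C_f\sum_i\lambda_ih_i^n\,\sE(\xi_i^\circ),
\end{align*}
which is nonzero by hypothesis. This is a contradiction. $\square$

\section{Applications to non-vanishing}

\subsection{Prime level}

\emph{Proof of Theorem \ref{prime}.} Let $t\geq3$ be such that $X^2-tX+1$ is irreducible modulo $p$. Then $Q=[1,t,1]$ is admissible of discriminant $t^2-4$. Apply Theorem \ref{interp}.i with $\eta=(t+\sqrt{t^2-4})/2$. Here $u=1$, $h=1$ and $\xi=0$, so $J(Q)$ vanishes if and only if $\JJ_{0,1}(\eta^{-1})$ does.

As $t$ varies, the points $\eta^{-1}$ are distinct. They lie in the compact subset of $\sH$ consisting of the units of $\Q_{p^2}$ whose reduction is not in $\mathbf{F}_p$. Since $w=1$, we have $\sE(0)=2L(f,k-1)$. This is nonzero, because $k-1>(k+1)/2$ lies in the region where the Euler product converges absolutely. Theorem \ref{interp}.ii completes the proof. $\square$

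\subsection{An equidistribution lemma}

Let $r$ be an odd prime, and let $\{\cdot\}_r:\Q_r\to\Q_r/\Z_r\subset\R/\Z$ be the natural map. If a function on a progression is periodic, its \emph{law} is the probability measure which records the frequency of each value.

\begin{lem}\label{equi}
Let $\alpha,b\in\Z_r^\times$, with $\alpha$ not a root of unity. Let $\Pi$ be a progression, and let $(\theta_j)_{j\geq1}$ be any sequence in $(\R/\Z)^2$. As $j\to\infty$, the law of
\[
m\longmapsto\theta_j+\left(\{b\alpha^{-m}r^{-j}\}_r,\ \{b\alpha^mr^{-j}\}_r\right),\qquad m\in\Pi,
\]
converges weakly to Haar measure on $(\R/\Z)^2$.
\end{lem}

\emph{Proof.} The closure $Y$ of $\{\alpha^m:m\in\Pi\}$ is a coset of an open subgroup of $\Z_r^\times$, and the $\alpha^m$ are equidistributed in $Y$ for its invariant probability measure. Up to a factor of modulus one, the Fourier coefficient of the law at $(l,l')\in\Z^2\smallsetminus\{0\}$ is therefore
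\[
\int_Y\exp\big(2\pi i\{g(x)r^{-j}\}_r\big)\,dx,\qquad g(x)=b(lx^{-1}+l'x).
\]
The derivative of $g$ has at most two zeros in $Y$. Remove discs of arbitrarily small measure around them. What remains is a finite disjoint union of discs, each of which $g$ maps bijectively onto a disc, scaling Haar measure by a constant. The integral over each such disc is zero once $j$ is large. Hence the Fourier coefficient tends to zero, and the lemma follows from Weyl's criterion. $\square$

\subsection{Ring class characters}

We record two elementary facts. First, $(t_m,U_m)$ is periodic modulo any integer. Second, an integer $N\geq1$ divides $U_m$ exactly when $\varepsilon^m$ lies in the order of conductor $N$. These $m$ are therefore the multiples of some integer $\rho(N)\geq1$. Since $N$ divides $U_{\rho(N)}\neq0$, we have $\rho(N)\to\infty$ as $N\to\infty$.

Let $r\nmid2MpD$ be a prime which splits in $K$, and fix $\sigma\in\Z_r$ with $\sigma^2=D$. For each $j\geq1$, choose an integer $\beta_j$ with
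\[
\beta_j\equiv\delta\bmod2M,\qquad\beta_j\equiv\sigma\bmod r^j.
\]
Then $\beta_j^2\equiv D\bmod4Mr^j$. If $r\nmid U_m$, let $\mathfrak{r}\in G_{c_m}$ be the class of $Q_{c_m}(r,\beta_j)$; it does not depend on $j$. Theorem \ref{main} will follow from the next statement.

\begin{prop}\label{refined}
Let $(\lambda,\lambda')\in L^2$ and $\Lambda\in L[X]$ be nonzero. For all $m$ with $r\nmid U_m$, outside a set of density zero, there is a character $\chi$ of $G_{c_m}$ of parity $\kappa$ such that
\[
\Lambda(\chi(\mathfrak{r}))\neq0\qquad\text{and}\qquad\lambda J_{c_m,\chi}+\lambda'J'_{c_m,\chi}\neq0.
\]
\end{prop}

\emph{Proof.} Let $Z$ be the set of $m$ with $r\nmid U_m$ for which no such character exists. Write $\Lambda=\sum_{i=0}^d\Lambda_iX^i$ with $\Lambda_d\neq0$. Put $F=\lambda J+\lambda'J'$ and $F_\chi=\lambda J_{c_m,\chi}+\lambda'J'_{c_m,\chi}$.

\medskip
\emph{Step 1: a sum which detects the character.} Let $j>d$, and put $\beta=\beta_j$ and $A_i=Mr^{j-d+i}$ for $0\leq i\leq d$. If $r\nmid U_m$, the forms $Q_{c_m}(\pm A_i,\beta)$ lie in $\sF_{c_m}$. Set
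\[
S_j(m)=\sum_{i=0}^d\Lambda_i\Big(F\big(Q_{c_m}(A_i,\beta)\big)+\kappa F\big(Q_{c_m}(-A_i,\beta)\big)\Big).
\]
Let $\mathfrak{a}$ be the class of $Q_{c_m}(A_0,\beta)$. By \eqref{comp} and Fourier inversion,
\[
S_j(m)=\frac1{\#G_{c_m}}\sum_\chi\chi(\mathfrak{a})\,\Lambda(\chi(\mathfrak{r}))\,\big(1+\kappa\chi(\mathfrak{s})\big)\,F_\chi.
\]
Only characters of parity $\kappa$ contribute. Thus $S_j(m)\neq0$ implies $m\notin Z$.

\medskip
\emph{Step 2: the archimedean criterion.} Put
\[
\xi_j^\pm(m)=\frac{t_m\mp\beta U_m}{2Mr^ju_m}\in\Q/\Z.
\]
By \eqref{minus}, $S_j(m)$ is a linear combination of values of $J$ at the forms $Q_{c_m}(\pm A_i,\pm\beta)$. Apply Theorem \ref{interp}.i to each of these forms, with $\eta=\varepsilon^m$, so that $t=t_m$ and $u=u_m$. The coefficients and the resulting pairs $(\xi,h)$ are as follows.
\[
\begin{array}{c|c|c|c}
\text{form}&\text{coefficient}&\xi&h\\\hline
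Q_{c_m}(A_i,\beta)&\lambda\Lambda_i&r^{d-i}\xi_j^+(m)&A_iu_m\\
Q_{c_m}(-A_i,\beta)&\kappa\lambda\Lambda_i&-r^{d-i}\xi_j^+(m)&-A_iu_m\\
Q_{c_m}(-A_i,-\beta)&(-1)^{n+1}\lambda'\Lambda_i&-r^{d-i}\xi_j^-(m)&-A_iu_m\\
Q_{c_m}(A_i,-\beta)&(-1)^{n+1}\kappa\lambda'\Lambda_i&r^{d-i}\xi_j^-(m)&A_iu_m
\end{array}
\]
All these forms have the same discriminant, so the factor $e(1-\eta^{-2})^n$ is common to them. Hence $S_j(m)$ is a nonzero multiple of the value at $\varepsilon^{-m}$ of the corresponding combination of the functions $\JJ_{\xi,h}$. All the $h$ have the same $p$-adic valuation.

Using $\sE(-\xi)=w\sE(\xi)$ and $w=(-1)^n\kappa$, we find that the sum in Theorem \ref{interp}.ii for this combination equals
\[
2(A_0u_m)^n\,H\big(\xi_j^+(m)^\circ,\xi_j^-(m)^\circ\big),
\]
where
\[
H(x,x')=\sum_{i=0}^d\Lambda_ir^{in}\Big(\lambda\,\sE(r^{d-i}x)-w\lambda'\,\sE(r^{d-i}x')\Big).
\]
We regard $H$ as a continuous complex function on $(\R/\Z)^2$. It does not depend on $j$ or $m$. Since $a_1=1$, its Fourier coefficients at $(1,0)$ and $(0,1)$ are $\lambda\Lambda_dr^{dn}$ and $-w\lambda'\Lambda_dr^{dn}$, and these are not both zero. So the open set $O=\{H\neq0\}$ has Haar measure $2\omega$ for some $\omega>0$.

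\medskip
\emph{Step 3: a fixed proportion of every progression.} Call a progression \emph{regular} if, on it, $r\nmid U_m$, the integer $u_m$ has a constant value $u$, and $(t_m,U_m)$ is constant modulo $2Mu$. A subprogression of a regular progression is regular.

Let $\Pi$ be regular. Let $\alpha\in\Z_r^\times$ be the image of $\varepsilon$ under $\sqrt D\mapsto\sigma$. The integer $(t_m\mp\beta_jU_m)/2$ is congruent to $\alpha^{\mp m}$ modulo $r^j$, and for fixed $j$ it is constant modulo $Mu$ on $\Pi$. Since $r\nmid Mu$, separating the $r$-primary component gives
\[
\xi_j^\pm(m)^\circ=\theta_j^\pm+\left\{(Mu)^{-1}\alpha^{\mp m}r^{-j}\right\}_r\qquad(m\in\Pi),
\]
with $\theta_j^\pm$ independent of $m$. By Lemma \ref{equi}, we may choose $j>d$ such that the pair $(\xi_j^+(m)^\circ,\xi_j^-(m)^\circ)$ lies in $O$ for a proportion at least $\omega$ of the $m\in\Pi$.

Split $\Pi$ into finitely many progressions on which $\xi_j^+(m)$ and $\xi_j^-(m)$ are constant. Call one of them \emph{good} if the pair above lies in $O$. On a good progression, the combination of functions $\JJ_{\xi,h}$ in Step 2 is independent of $m$, and it satisfies the hypothesis of Theorem \ref{interp}.ii.

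The points $z=\varepsilon^{-m}$ are distinct. Since $p$ is inert in $K$, they satisfy $\bar z-z=U_m\sqrt D$, so they lie in the compact set
\[
\{z\in\Q_{p^2}:|z|=1,\ |z-\bar z|=|u|\}\subset\sH.
\]
Hence $S_j(m)\neq0$ for all but finitely many $m$ in a good progression. By Step 1, each good progression meets $Z$ in a finite set.

\medskip
\emph{Step 4: density zero.} Let $\vartheta$ be the supremum, over all regular progressions $\Pi$, of the upper density of $Z\cap\Pi$ relative to $\Pi$. In Step 3, the progressions which are not good are regular, and their total relative density is at most $1-\omega$. Therefore $\vartheta\leq(1-\omega)\vartheta$, and so $\vartheta=0$.

For $N\geq1$, consider the $m$ such that $r\nmid U_m$ and $\ell^N\nmid U_m$ for every prime $\ell\mid MpD$. They form a finite union of regular progressions, as one sees by fixing $(t_m,U_m)$ modulo $2Mr(MpD)^N$. So the upper density of $Z$ is at most
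\[
\sum_{\ell\mid MpD}\frac1{\rho(\ell^N)},
\]
which tends to zero as $N\to\infty$. $\square$

\medskip
\emph{Proof of Theorem \ref{main}.} We may assume $\lambda,\lambda'\in L$. Only finitely many roots of unity have degree less than $R$ over the local field $L$. So there is a nonzero polynomial $\Lambda\in L[X]$ which vanishes at all of them, and also at every root of unity of order at most $R$.

Let $r$ be as above, and let $\chi$ be a character furnished by Proposition \ref{refined}. Since $\Lambda(\chi(\mathfrak{r}))\neq0$, the character $\chi$ has order greater than $R$ and has at least $R$ conjugates under $\mathrm{Gal}(\overline{\Q}_p/L)$. These conjugates have the same order and parity as $\chi$. The function $\lambda J+\lambda'J'$ takes values in $L$, so its Fourier coefficient at each conjugate is nonzero.

Thus the set of $m$ for which the conclusion of the theorem fails is contained in the union of a set of density zero and the set of multiples of $\rho(r)$. Its upper density is at most $1/\rho(r)$. Letting $r\to\infty$ through the primes split in $K$ shows that this density is zero. $\square$

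\end{document}
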